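\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\nr}{\|\rho\|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dive}{div}

\title{Chaos of the heat semigroup on symmetric spaces\\ without Fourier inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The purpose of this note is to give an elementary proof of a theorem of Ji and Weber: on a rank one symmetric space of non-compact type, all sufficiently large shifts of the heat semigroup are chaotic on the radial $L^p$ functions if $p>2$, and no shift is chaotic if $1<p\leq 2$. The proof uses neither the inversion formula for the spherical transform nor the asymptotic theory of spherical functions. It also yields their result on subspace chaos in higher rank.

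\medskip
\noindent{\em Keywords:} Symmetric spaces, $L^p$ heat semigroup, chaotic semigroups, Dirichlet heat kernel.
\end{abstract}

\section{Introduction}

The purpose of this note is to derive the chaotic behavior of the $L^p$ heat semigroups, $p>2$, on a symmetric space $X$ of non-compact type directly from the form of the Laplacian in horospherical and polar coordinates.

This behavior was discovered by Ji and Weber \cite{JW}. They proved chaos on the radial functions in rank one and subspace chaos in every rank. Their result was extended to Jacobi operators by Astengo and Di Blasio \cite{AD}. Chaos on the whole of $L^p$ was proved by Sarkar \cite{Sa} for Damek--Ricci spaces and by Pramanik and Sarkar \cite{PrS} for symmetric spaces of any rank. General multipliers were treated by Ray and Sarkar \cite{RS} and, on harmonic manifolds, by Biswas and Sarkar \cite{BS}.

The dynamical part of the problem is a short argument with eigenvectors \cite{GS,DSW}. The substance lies in two analytic facts: the spherical functions belong to $L^p$, and they are complete there. In \cite{JW,AD,Sa,RS} the first comes from known asymptotic estimates. The second comes from an $L^{p'}$ inversion formula such as that of Stanton and Tomas \cite{ST}, and so rests on Plancherel theory and the $c$-function.

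We prove both facts directly. Jensen's inequality bounds all the spherical functions we need by powers of a single one, $\Xi$, and the decay of $\Xi$ is obtained by integrating a Riccati equation once. For completeness, we observe that the Dirichlet heat kernel of a ball, with pole at the center, is a positive combination of spherical functions whose total mass is bounded independently of the radius. Dominated convergence then puts the heat kernel of $X$ into their closed span.

Approximation by regular boundary value problems is a classical method in Sturm--Liouville theory, see Levinson \cite{Le}. The closest use of it known to us is by Peyerimhoff and Samiou \cite[Section 3]{PeS}, who average Dirichlet eigenfunctions over spheres to show that the dual Abel transform of a harmonic space is surjective. Their expansion is used inside the ball. What we add is a bound for it on all of $X$, uniform in the radius, which gives convergence in $L^p(X)$.

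\section{Preliminaries}

Throughout, $X=G/K$ is a symmetric space of non-compact type, $G$ is the identity component of its isometry group, $o=eK$, and $\Delta=-\dive\grad$. Function spaces are complex, $1\leq p<\infty$, and $\frac1p+\frac1{p'}=1$. The subspace of $K$-invariant functions in $L^p(X)$ is denoted by $L^p_{\#}(X)$.

\subsection{The heat semigroup}

We use two textbook facts from Riemannian geometry, see \cite[Chapters VII and VIII]{Ch} and \cite{Da}.

\begin{itemize}
\item[(H1)] The heat kernel $h_t(x,y)$ is smooth, positive, symmetric and invariant under isometries. The operators $\e^{-t\Delta}f=\int_X h_t(\cdot,y)f(y)\,dy$ form a strongly continuous contraction semigroup on $L^p(X)$. Its generator $-\Delta_{X,p}$ is a closed extension of $-\Delta|_{C_c^\infty(X)}$.

\item[(H2)] Let $(\psi_j)$ be a real orthonormal basis of Dirichlet eigenfunctions of the closed ball $B_R$ of radius $R$ about $o$, with eigenvalues $\nu_j>0$. The Dirichlet heat kernel
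$$
h^R_t(x,y)=\sum_j \e^{-t\nu_j}\psi_j(x)\psi_j(y)
$$
is invariant under the isometries of $B_R$. For each $t>0$ the series converges uniformly, and $h_t^R$ increases pointwise to $h_t$ as $R\to\infty$.
\end{itemize}

\subsection{Chaos and eigenvectors}

\begin{definition}
A strongly continuous semigroup $T(t)$ on a Banach space is {\em hypercyclic} if it has a dense orbit. It is {\em chaotic} if, in addition, the vectors $f$ with $T(t)f=f$ for some $t>0$ are dense. It is {\em subspace chaotic} if its restriction to some non-zero closed invariant subspace is chaotic.
\end{definition}

We call $f$ an {\em eigenvector with exponent} $z$ if $T(t)f=\e^{tz}f$ for all $t\geq0$. The following argument is that of Godefroy and Shapiro \cite{GS} and of Desch, Schappacher and Webb \cite{DSW}.

\begin{lemma}\label{criterion}
Let $T(t)$ be a strongly continuous semigroup on a separable Banach space. Suppose that for each of the three sets
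\begin{equation}\label{three}
\{\re z<0\},\qquad \{\re z>0\},\qquad i\Q
\end{equation}
the eigenvectors with exponent in that set span a dense subspace. Then $T(t)$ is chaotic.
\end{lemma}

\begin{proof}
The third span consists of periodic points. Given non-empty open sets $\mathcal U,\mathcal V$, choose $f\in\mathcal U$ in the first span and a finite sum $g=\sum g_j\in\mathcal V$ of eigenvectors with exponents $z_j$, $\re z_j>0$. As $t\to\infty$,
$$
f_t:=f+\sum\e^{-tz_j}g_j\to f,\qquad T(t)f_t=T(t)f+g\to g.
$$
Hence the open set $\bigcup_t T(t)^{-1}\mathcal V$ is dense. Let $\mathcal V$ run through a countable base and apply Baire's theorem.
\end{proof}

\subsection{Spherical functions on symmetric spaces}

Let $G=NAK$ be an Iwasawa decomposition, $\fa$ the Lie algebra of $A$, and $\fa^+$ the positive Weyl chamber. Let $\rho=\frac12\sum m_\alpha\alpha$ be half the sum of the positive roots with their multiplicities. We need only the two coordinate formulas below, see \cite[Chapter I, \S5 and Chapter II, \S3]{He}.

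\begin{itemize}
\item[(S1)] The smooth function $\beta(n\exp(H)\cdot o)=\rho(H)$, where $n\in N$ and $H\in\fa$, satisfies $|\grad\beta|=\nr$ and $\Delta\beta=2\nr^2$.

\item[(S2)] Write a $K$-invariant function as $u(H)=u(\exp(H)\cdot o)$, $H\in\fa^+$, and put $J(H)=\prod_{\alpha>0}(\sinh\alpha(H))^{m_\alpha}$. Then, with euclidean operations on the right,
$$
\int_X u\,dx=\mathrm{const}\int_{\fa^+}uJ\,dH,\qquad \Delta u=-J^{-1}\dive(J\nabla u).
$$
\end{itemize}
In rank one, $u$ and $J$ are functions of $r=d(o,x)$ and $\Delta u=-(Ju')'/J$. Here $J$ increases, $J(0)=0$, and $J'/J\to2\nr$ as $r\to\infty$.

Let $\Pi f(x)=\int_K f(kx)\,dk$ be the average over $K$, and put
$$
\phi_s=\Pi(\e^{s\beta})\quad(s\in\C),\qquad \Xi=\phi_1.
$$
In the usual notation, $\phi_s$ is the spherical function $\varphi_{i(1-s)\rho}$. It is positive if $s$ is real, and (S1) gives
\begin{equation}\label{eigen}
\phi_s(o)=1,\qquad \Delta\phi_s=\mu(s)\phi_s,\qquad \mu(s)=\nr^2\bigl(1-(s-1)^2\bigr).
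\end{equation}
If $\sigma=\re s\in(0,1]$, then $\phi_\sigma\leq\Xi^\sigma$ by Jensen's inequality, and therefore
\begin{equation}\label{jensen}
|\phi_s|\leq\Xi^\sigma,\qquad |\grad\phi_s|\leq |s|\,\nr\,\Xi^\sigma.
\end{equation}
The next statement is a weak form of an estimate of Harish-Chandra \cite{HC}.

\begin{proposition}\label{decay}
If $X$ has rank one, then $\Xi\in L^q(X)$ for $2<q<\infty$.
\end{proposition}

\begin{proof}
The function $y=-\Xi'/\Xi$ is bounded by (\ref{jensen}). The equation $\Delta\Xi=\nr^2\Xi$ reads
$$
(y-\nr)^2=y'+(J'/J-2\nr)\,y.
$$
Integration gives $\int_1^r(y-\nr)^2=o(r)$, so $\int_1^r(y-\nr)=o(r)$ by the Cauchy--Schwarz inequality. Thus $\Xi(r)=\e^{-\nr r+o(r)}$, while $J(r)=\e^{2\nr r+o(r)}$.
\end{proof}

\begin{lemma}\label{family}
Assume that $\Xi\in L^q(X)$ for $2<q<\infty$, and let $p>2$. For $2/p<\re s\leq1$ we have
$$
\phi_s\in L^p_{\#}(X),\qquad \e^{-t\Delta}\phi_s=\e^{-t\mu(s)}\phi_s.
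$$
For $f\in L^{p'}(X)$, the function $s\mapsto\int_X f\phi_s$ is continuous on this strip and holomorphic in its interior $S=\{2/p<\re s<1\}$.
\end{lemma}

\begin{proof}
By (\ref{jensen}), $\phi_s$ and $|\grad\phi_s|$ lie in $L^p(X)$. Smoothing the indicator functions of balls with a fixed radial bump function gives $\chi_n\in C_c^\infty(X)$, equal to $1$ on $B_n$, with $\chi_n$, $\grad\chi_n$ and $\Delta\chi_n$ uniformly bounded. By the product rule, $\chi_n\phi_s\to\phi_s$ and $\Delta(\chi_n\phi_s)\to\mu(s)\phi_s$ in $L^p(X)$. Since $\Delta_{X,p}$ is closed, $\Delta_{X,p}\phi_s=\mu(s)\phi_s$, which proves the first claim.

The second follows from dominated convergence and Morera's theorem, because $|\phi_s|\leq\Xi^{\sigma_0}+\Xi\in L^p(X)$ whenever $2/p<\sigma_0\leq\re s\leq1$.
\end{proof}

The following proposition takes the place of the inversion formula.

\begin{proposition}\label{span}
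Let $X$ have rank one, $p>2$ and $t>0$. Then $h_t(o,\cdot)$ lies in the closed span of $\{\phi_s:\re s=1\}$ in $L^p(X)$.
\end{proposition}

\begin{proof}
Fix $R$, take $\psi_j$ and $\nu_j$ from (H2), and choose $s_j\in\C$ with $\mu(s_j)=\nu_j$. Then
\begin{equation}\label{mean}
\Pi\psi_j=\psi_j(o)\,\phi_{s_j}\quad\text{on }B_R.
\end{equation}
Indeed, the difference $w$ of the two sides is smooth and radial, with $w(0)=0$ and $(Jw')'=-\nu_jJw$. As $J$ increases, $|w'(r)|\leq\nu_j\int_0^r|w|$, and $w=0$ by Gronwall's inequality.

Consider only those $j$ with $\psi_j(o)\neq0$. By (\ref{mean}), $\phi_{s_j}$ vanishes on $\partial B_R$, so $s_j$ is not real. But $(s_j-1)^2$ is real by (\ref{eigen}). Hence $\re s_j=1$, and $|\phi_{s_j}|\leq\Xi$ on all of $X$. Put
$$
u_R=\sum_j a_j\phi_{s_j},\qquad a_j=\e^{-t\nu_j}\psi_j(o)^2>0.
$$
Since $\sum_j a_j=h^R_t(o,o)\leq h_t(o,o)$, this series converges pointwise and in $L^p(X)$, and
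$$
|u_R|\leq h_t(o,o)\,\Xi\in L^p(X).
$$
On $B_R$ we have $u_R=\Pi h^R_t(o,\cdot)=h^R_t(o,\cdot)$ by (\ref{mean}). So $u_R\to h_t(o,\cdot)$ pointwise as $R\to\infty$, and in $L^p(X)$ by dominated convergence.
\end{proof}

\section{Dynamics of the shifted heat semigroup}

For $c\in\R$ we write
$$
T(t)=\e^{-t(\Delta_{X,p}-c)},\qquad c_p=\mu(2/p)=\frac{4\nr^2}{p}\Bigl(1-\frac1p\Bigr).
$$
The following theorem contains \cite[Theorem 3.1]{JW}, with the same constant $c_p$. Our part (b), applied to $\mathcal B=L^p_{\#}(X)$, gives both negative statements of that theorem: no chaos for $p=2$, and no hypercyclicity for $1<p<2$.

\begin{theorem}\label{main}
Let $X$ be a symmetric space of non-compact type.
\begin{itemize}
\item[\textup{(a)}] If $X$ has rank one, $2<p<\infty$ and $c>c_p$, then $T(t)$ is chaotic on $L^p_{\#}(X)$ and on $L^p(X)$.
\item[\textup{(b)}] If $1\leq p\leq2$ and $c\in\R$, then $T(t)$ is not hypercyclic, and hence not chaotic, on any closed invariant subspace $\mathcal B\neq\{0\}$ of $L^p(X)$.
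\end{itemize}
\end{theorem}

\begin{proof}
(a) As in \cite{RS}, we work with the translates $\phi_s\circ g^{-1}$, where $g\in G$ and $s\in S$. By Proposition \ref{decay} and Lemma \ref{family}, they are eigenvectors of $T(t)$ with exponent $c-\mu(s)$. The function
$$
\re\mu(\sigma+i\tau)=\mu(\sigma)+\nr^2\tau^2
$$
takes every value in $(c_p,\infty)$ on $S$, so $c-\mu(s_0)\in i\R$ for some $s_0\in S$. Let $Z$ be one of the three sets in (\ref{three}). Since $\mu$ is an open map, $s_0$ is an accumulation point of
\begin{equation}\label{U}
U=\{s\in S: c-\mu(s)\in Z\}.
\end{equation}

Suppose that $f\in L^{p'}(X)$ annihilates $\phi_s\circ g^{-1}$ for all $s\in U$ and $g\in G$. For each $g$, the function $s\mapsto\int_X f(gy)\phi_s(y)\,dy$ vanishes on $U$. It therefore vanishes on $S$ by the identity theorem, and on the line $\re s=1$ by continuity. Proposition \ref{span} now gives
$$
(\e^{-t\Delta}f)(g\cdot o)=\int_X f(gy)\,h_t(o,y)\,dy=0\qquad(g\in G,\ t>0).
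$$
Letting $t\to0$ yields $f=0$. By the Hahn--Banach theorem and Lemma \ref{criterion}, $T(t)$ is chaotic on $L^p(X)$.

The continuous surjection $\Pi:L^p(X)\to L^p_{\#}(X)$ commutes with $T(t)$. It maps a dense orbit to a dense orbit, and a dense set of periodic points to a dense set of periodic points. So $T(t)$ is chaotic on $L^p_{\#}(X)$ as well.

\medskip
(b) For $\tau>0$ we have $\|h_\tau(\cdot,y)\|_2^2=h_{2\tau}(y,y)=h_{2\tau}(o,o)$. Hence $\e^{-\tau\Delta}$ is bounded from $L^1$ to $L^2$, and by interpolation from $L^p$ to $L^2$. Given $0\neq f\in\mathcal B$, choose $\tau>0$ with $u=\e^{-\tau\Delta}f\neq0$. The continuous functional $\ell(w)=\langle\e^{-\tau\Delta}w,u\rangle_{L^2}$ on $L^p(X)$ satisfies
$$
\ell(T(t)f)=\e^{ct}\,\|\e^{-t\Delta/2}u\|_2^2\geq0,\qquad \ell(-f)=-\|u\|_2^2<0.
$$
Thus $-f$ is not in the closure of the orbit of $f$.
\end{proof}

\subsection{Spaces of higher rank}

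The proof of Theorem \ref{main} is complete. To recover the result of \cite{JW} in higher rank, we only have to average the Riccati equation over euclidean balls instead of intervals.

\begin{proposition}\label{decay2}
In every rank, $\Xi\in L^q(X)$ for $2<q<\infty$.
\end{proposition}

\begin{proof}
Identify $\fa^*$ with $\fa$ and put
$$
v(H)=-\log\Xi(\exp(H)\cdot o),\qquad m=\nabla\log J=\sum_{\alpha>0} m_\alpha\coth(\alpha(H))\,\alpha.
$$
By (\ref{jensen}) we have $|\nabla v|\leq\nr$, and by (S2)
$$
|\nabla v-\rho|^2=\dive\nabla v+\langle m-2\rho,\nabla v\rangle\quad\text{on }\fa^+.
$$
Fix $R>0$. Choose $H_0\in\fa^+$ so far from the walls that, for every $H\in\fa^+$, the closed ball $Q_H$ of radius $R$ about $H_0+H$ lies in $\fa^+$ and $|m-2\rho|\leq1/R$ on $Q_H$. Let $\bar v(H)$ be the mean of $v$ over $Q_H$. The Cauchy--Schwarz inequality and the divergence theorem give
$$
|\nabla\bar v(H)-\rho|^2\leq\frac1{|Q_H|}\int_{Q_H}|\nabla v-\rho|^2\leq\frac{(\dim\fa+1)\nr}{R}=:\varepsilon^2.
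$$
Integrate $\nabla\bar v$ along the segment from $0$ to $H$ and use $|v-\bar v|\leq\nr(|H_0|+R)$. This gives $v(H)\geq\rho(H)-\varepsilon|H|-C_R$ on $\fa^+$. As $J(H)\leq\e^{2\rho(H)}$, we obtain
$$
\Xi(H)^qJ(H)\leq\exp\bigl(qC_R-(q-2)\rho(H)+q\varepsilon|H|\bigr).
$$
The roots span $\fa^*$, so $\rho(H)\geq\delta|H|$ on $\fa^+$ for some $\delta>0$. Hence the right-hand side is integrable over $\fa^+$ once $R$ is large.
\end{proof}

\begin{theorem}
Let $X$ be a symmetric space of non-compact type of any rank, $2<p<\infty$ and $c>c_p$. Then $T(t)$ is subspace chaotic on $L^p_{\#}(X)$, and hence on $L^p(X)$.
\end{theorem}

\begin{proof}
Lemma \ref{family} applies by Proposition \ref{decay2}. Following Banasiak and Moszy\'nski \cite{BM}, we restrict $T(t)$ to the closed span $\mathcal B$ of $\{\phi_s:s\in S\}$, a non-zero invariant subspace of $L^p_{\#}(X)$. Let $U$ be as in (\ref{U}). If $f\in L^{p'}(X)$ annihilates $\phi_s$ for all $s\in U$, then it annihilates $\mathcal B$ by the identity theorem. So these $\phi_s$ span a dense subspace of $\mathcal B$, and Lemma \ref{criterion} applies.
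\end{proof}

\subsection{Comparison with the earlier proofs}

The proof in \cite{JW} quotes the $L^p$ bounds for spherical functions, a uniqueness theorem for the $L^p$ heat equation, and the Stanton--Tomas inversion formula. These are replaced here by Proposition \ref{decay}, Lemma \ref{family} and Proposition \ref{span}, respectively. The two spectral obstructions quoted there for $p=2$ and $p<2$ are replaced by the positivity of one functional.

We do not reprove the later theorem of Pramanik and Sarkar \cite{PrS} on chaos on all of $L^p(X)$ in higher rank. The identity (\ref{mean}) is special to rank one, since in higher rank a $K$-invariant eigenfunction of $\Delta$ is not determined by its eigenvalue and its value at $o$.

\end{document}
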